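\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ord}{ord}

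\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title{On the functor of a toric stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the morphisms from a scheme to a toric Artin stack by collections of line bundles and sections. Here a toric stack is any algebraic stack containing a dense stacky torus whose action on itself extends. Over an algebraically closed field of any characteristic, we prove that it is a stack of collections if and only if it is normal, its diagonal is affine, and its stabilizers in codimension at most two are reductive. The bound two is sharp, and the result extends to flat families over any base. As applications, normal toric stacks with finite diagonal are tame, and proper families of them are \'etale locally constant.
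\end{abstract}

\maketitle

\section{Introduction}

Projective space represents a simple functor: its $Y$-valued points are the line bundles on $Y$ with a fixed number of generating sections. Cox \cite{cox} found a similar description for every smooth toric variety, and Kajiwara \cite{Ka} for the singular ones with enough effective Cartier divisors. Perroni \cite[Theorem 2.6]{Pe} extended Cox's theorem to the complex toric Deligne-Mumford stacks of \cite{BCS}. Using \cite{FMN}, he deduced that every smooth separated complex Deligne-Mumford stack on which a dense open stacky torus acts is a stack of collections of line bundles and sections \cite[Theorem 7.2]{Pe}.

Geraschenko and Satriano gave such a description for the smooth Artin stacks that are presented by a stacky fan \cite[Section 7]{GS1}. They also studied which abstract toric stacks have a combinatorial presentation (\cite{GS2} and its erratum; a technical hypothesis is removed in \cite{AHR}). They work over an algebraically closed field of characteristic zero, with normal stacks with affine diagonal. They assume that the generic stabilizer is trivial and that all stabilizers are linearly reductive. Gillam and Molcho \cite{GM} classified the normal separated toric Deligne-Mumford stacks with trivial generic stabilizer in characteristic zero (see also \cite{Iw,Ty}). They left open the intrinsic characterization when there is a generic stabilizer.

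In this paper we extend the notion of collection to the singular case and determine exactly which toric stacks are stacks of collections (Theorem \ref{main}). They are the normal ones with affine diagonal whose stabilizers are reductive \emph{in codimension at most two}. This goes beyond the results above in four respects. Nothing is assumed about stabilizers in higher codimension. The characteristic is arbitrary, and no tameness or linear reductivity is assumed. The generic stabilizer may be any diagonalizable group. Finally, there is a version over an arbitrary base scheme.

Section 2 contains the definitions and the statement. The main step is a purity theorem for stacks with a dense point (Theorem \ref{purity}), and the proof is completed in Section 4. In Section 5 we show that in the smooth case our collections take the global form used in \cite{Pe}, and that normal toric stacks with finite diagonal are tame. In Section 6 we show that the hypotheses are sharp. The last section relates the results to logarithmic geometry.

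As in \cite{GS2}, we divide by the torus and look for local charts. The slice argument used there needs linearly reductive stabilizers. We use instead the flat charts of \cite{AHHR}, together with the following observation: the generic stabilizer $\Gm$ of a boundary divisor extends to a central subgroup of the inertia of the whole normalized divisor. For singular stacks the line bundles of a collection are defined only on the members of an open cover. Global line bundles cannot suffice, since some complete toric varieties have trivial Picard group \cite{F}.

\medskip

\noindent\textit{Notation}. A \emph{toric monoid} is the monoid of lattice points of a strongly convex rational polyhedral cone. A \emph{combinatorial datum} $\bD$ consists of:
\begin{enumerate}[\upshape (i)]
\item a free abelian group $M$ of finite rank;
\item a finite poset $\Si$, with least element $0$, in which any two elements have an infimum $\si\wedge\tau$;
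\item for each $\si\in\Si$, a finitely generated abelian group $E_\si$ and a toric submonoid $P_\si\subset E_\si$;
\item transitive surjections $\pi_{\si\tau}:E_\si\to E_\tau$ for $\tau\le\si$, such that $\pi_{\si\tau}(P_\si)=P_\tau$, the kernel of $\pi_{\si\tau}$ is generated by a face $F_{\si\tau}$ of $P_\si$, and $\tau\mapsto F_{\si\tau}$ is an anti-isomorphism from $\{\tau\le\si\}$ onto the poset of faces of $P_\si$;
\item homomorphisms $a_\si:M\to P_\si^{\gp}$ with $\pi_{\si\tau}a_\si=a_\tau$.
\end{enumerate}
We write $D(E)=\Spec\IZ[E]$ for the diagonalizable group with character group $E$. We set $N=\Hom(M,\IZ)$, $T=D(M)$ and $K=D(E_0)$. Note that $P_0=0$.

The inertia stack of $\cX$ is $I_\cX$. The stabilizer of a point is that of a geometric point representing it, and the codimension of a point is that of its closure. An affine algebraic group $H$ over an algebraically closed field is called \emph{reductive} if $H^0_\red$ is reductive. Thus all linearly reductive groups and all finite group schemes are reductive.

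\section{$\bD$-collections}

We first define collections for a single monoid, and then glue them along $\Si$.

\begin{definition}\label{chart}
Let $E$ be a finitely generated abelian group, $P\subset E$ a toric submonoid and $a:M\to P^\gp$ a homomorphism. An \emph{$(E,P,a)$-collection} on a scheme $Y$ consists of
\begin{enumerate}[\upshape (i)]
\item line bundles $L_e$, $e\in E$, and isomorphisms $L_e\otimes L_{e'}\to L_{e+e'}$ which make $\bigoplus_e L_e$ a commutative algebra with $L_0=\cO_Y$;
\item sections $u_p\in H^0(Y,L_p)$, $p\in P$, with $u_0=1$ and $u_pu_{p'}=u_{p+p'}$;
\item isomorphisms $c_m:L_{a(m)}\to\cO_Y$, $m\in M$, with $c_m\otimes c_{m'}=c_{m+m'}$.
\end{enumerate}
\end{definition}

The spectrum of the algebra in (i) is a $D(E)$-torsor, and every torsor arises in this way. So these collections form the stack
\[
\cC(E,P,a)=[(\Spec\IZ[P]\times T)/D(E)],
\]
where $p\in P$ has degree $p$ and $m\in M$ has degree $-a(m)$. When $M=0$ we denote it by $\cG(E,P)$. If $\pi:E\to E'$ maps $P$ into $P'$, an $(E',P',\pi a)$-collection $\xi$ gives the $(E,P,a)$-collection $\pi^*\xi=(L_{\pi(e)},u_{\pi(p)},c_m)$.

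\begin{definition}\label{coll}
A \emph{$\bD$-collection} on $Y$ consists of open subsets $Y_\si\subset Y$, an $(E_\si,P_\si,a_\si)$-collection $\xi_\si$ on each $Y_\si$, and transitive isomorphisms $\xi_\si|_{Y_\tau}\to\pi_{\si\tau}^*\xi_\tau$ for $\tau\le\si$, such that:
\begin{enumerate}
\item the $Y_\si$ cover $Y$, and $Y_\si\cap Y_\tau=Y_{\si\wedge\tau}$;
\item for $\tau\le\si$, the set $Y_\tau$ is the locus in $Y_\si$ where none of the sections $u_p$ of $\xi_\si$ with $p\in F_{\si\tau}$ vanishes.
\end{enumerate}
A \emph{morphism} of $\bD$-collections is a morphism $f:Y'\to Y$ with $Y'_\si=f^{-1}(Y_\si)$, together with compatible isomorphisms $\xi'_\si\to f^*\xi_\si$. The resulting category fibered in groupoids is denoted by $\cC_\bD$.
\end{definition}

\begin{example}
Let $\Si$ be a fan in $N_\IQ$. Let $E_\si=M/(\si^\perp\cap M)$, let $a_\si$ be the projection, and let $P_\si=a_\si(\si^\vee\cap M)$. Then $\cC(E_\si,P_\si,a_\si)$ is the affine toric scheme of $\si$, and $\cC_\bD$ is the toric scheme of $\Si$.
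\end{example}

\begin{example}
Let $M=0$, let $P$ have generators $p_1,\dots,p_4$ and the relation $p_1+p_2=p_3+p_4$, and let $E=P^\gp$. A collection amounts to four line bundles $L_i$ with sections $u_i$, and an isomorphism $L_1\otimes L_2\to L_3\otimes L_4$ taking $u_1u_2$ to $u_3u_4$.
\end{example}

Let $T$ be a split torus, $K$ a diagonalizable group of finite type, and $\cT=T\times BK$. By an action of the stacky torus $\cT$ on a stack $\cX$ we mean an action of $T$ in the sense of \cite{Ro}, together with a $T$-invariant homomorphism $K\times\cX\to I_\cX$ of groups over $\cX$. These are the data furnished by an action of the Picard stack $\cT$ as in \cite{FMN,Pe}. Any homomorphism $K\times\cX\to I_\cX$ is central, because it is compatible with all isomorphisms of objects of $\cX$.

\begin{definition}\label{toric}
A \emph{toric stack} over a scheme $B$ is a flat, finitely presented algebraic stack $\cX\to B$ with an action of $\cT$ and an equivariant open immersion $\cT\times B\to\cX$ whose image is dense in every fiber. Morphisms of toric stacks are equivariant and compatible with these open immersions.
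\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}[\upshape (a)]
\item For every $\bD$, the category $\cC_\bD$ is a toric stack over $\IZ$ with affine diagonal, normal geometric fibers and diagonalizable stabilizers.
\item Let $\cX$ be a toric stack over an algebraically closed field $k$. Then $\cX\cong\cC_\bD\times\Spec k$ for some $\bD$ if and only if $\cX$ is normal, has affine diagonal, and has reductive stabilizers at the points of codimension at most two. The datum $\bD$ is unique up to isomorphism.
\item Let $\cX\to B$ be a toric stack with affine diagonal over any scheme. Suppose that the geometric fiber over $b\in B$ satisfies the conditions of {\upshape (b)}, and let $\bD$ be its datum. Then there are an \'etale neighborhood $(B',b')$ of $b$ and an open immersion of toric stacks
\[
\cC_\bD\times B'\longrightarrow\cX\times_BB'
\]
which is an isomorphism over $b'$. If $\cX\to B$ is universally closed, it can be taken to be an isomorphism.
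\end{enumerate}
\end{theorem}

In particular, over an arbitrary field the isomorphism of (b) is defined over a finite separable extension. Definition \ref{coll} makes sense when $Y$ is an algebraic stack, and descent gives the following.

\begin{corollary}
Let $\cX$ satisfy the conditions of {\upshape (b)}, and let $\cY$ be an algebraic stack over $k$. The groupoid of $k$-morphisms $\cY\to\cX$ is equivalent to the groupoid of $\bD$-collections on $\cY$.
\end{corollary}

Part (a) is formal. We prove it after two lemmas, which are needed again in Section 4.

\begin{lemma}\label{face}
Let $F$ be a face of $P$ and $\pi:E\to E'=E/F^\gp$ the projection. Then $\pi^*$ identifies $\cC(E',\pi(P),\pi a)$ with the open substack of $\cC(E,P,a)$ where no $u_p$ with $p\in F$ vanishes. This open immersion is affine.
\end{lemma}

\begin{proof}
On this open substack the $u_p$, $p\in F$, extend multiplicatively to trivializations $u_f$ of $L_f$ for $f\in F^\gp$. Dividing $\bigoplus L_e$ by the ideal generated by the $u_f-1$ gives a quasi-inverse to $\pi^*$. The open substack is the non-vanishing locus of a single $u_p$, with $p$ in the relative interior of $F$, so the immersion is affine.
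\end{proof}

The stack $\cG(E,P)$ has a base point, given by $L_e=\cO$ and $u_p=1$. A \emph{pointed} morphism is a morphism together with an isomorphism between the image of the base point and the base point of the target.

\begin{lemma}\label{pointed}
Let $R$ be a local ring. Pointed $R$-morphisms $\cG(E,P)_R\to\cG(E',P')_R$ have no nontrivial automorphisms. Each is isomorphic to $\pi^*$ for a unique homomorphism $\pi:E'\to E$ with $\pi(P')\subset P$.
\end{lemma}

\begin{proof}
The $E$-graded ring $R[P]$ has a unique maximal graded ideal, and the quotient is a field in degree zero. By the graded Nakayama lemma, every line bundle on $\cG(E,P)_R$ is isomorphic to the universal bundle $L_e$ for a unique $e$. Its module of sections is $Ru_e$ if $e\in P$, and zero otherwise. Hence a line bundle trivialized at the base point is uniquely isomorphic, as such, to a unique $L_e$. It has a section equal to $1$ at the base point only if $e\in P$, and then this section is $u_e$. Apply this to the members of an $(E',P',0)$-collection.
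\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By descent $\cC_\bD$ is a stack. The condition $Y_\si=Y$ defines an open substack $\cC_\si$. These cover $\cC_\bD$, and $\cC_\si\cap\cC_\tau=\cC_{\si\wedge\tau}$.

An $(E_\si,P_\si,a_\si)$-collection $\xi_\si$ on $Y$ extends to an object of $\cC_\si$, uniquely up to unique isomorphism. Indeed, for $\tau\le\si$, condition (2) and Lemma \ref{face} determine $(Y_\tau,\xi_\tau)$. For general $\tau$ one must take $Y_\tau=Y_{\si\wedge\tau}$ and $\xi_\tau=\pi_{\tau,\si\wedge\tau}^*\xi_{\si\wedge\tau}$. Conditions (1) and (2) then hold because infima in $\Si$ correspond to joins of faces. Thus $\cC_\si\cong\cC(E_\si,P_\si,a_\si)$.

It follows that $\cC_\bD$ is algebraic, flat and of finite presentation over $\IZ$, with diagonalizable stabilizers. Its geometric fibers are normal, since $\cC_\si$ is a $K$-gerbe over the quotient of $\Spec\IZ[P_\si]\times T$ by the torus $D(P_\si^\gp)$. Over $\cC_\si\times\cC_\tau$, the diagonal of $\cC_\bD$ is the diagonal of $\cC_{\si\wedge\tau}$ followed by a product of two affine open immersions. So it is affine.

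Finally, $T$ acts by rescaling the $c_m$, and $K$ acts on $L_e$, $e\in E_\si$, by the character $\pi_{\si0}(e)$. The open substack $\cC_0=T\times BK$ is dense in every fiber.
\end{proof}

\section{Stacks with a dense point}

In this Section $k$ is an algebraically closed field. For a toric monoid $P$ we put $X_P=\Spec k[P]$ and $\Theta_P=[X_P/D(P^\gp)]$. We write $\Theta=[\IA^1/\Gm]$. Our aim is the following purity theorem.

\begin{theorem}\label{purity}
Let $\cW$ be a normal algebraic stack of finite type over $k$, with affine diagonal and with a dense open substack $\cW^\circ\cong\Spec k$. Assume that the points of codimension at most two have reductive stabilizers. Then for every $w\in\cW(k)$ there is an open immersion $\Theta_P\to\cW$ which maps the closed point to $w$.
\end{theorem}

We use two known results. The first is the \emph{rigidity} of groups of multiplicative type \cite[Exp.~IX, 6.8]{SGA3}. Let $S$ be diagonalizable of finite type, and let $I$ be a separated group scheme of finite type over a connected noetherian scheme $Z$. If a homomorphism $S\times Z\to I$ is a closed immersion on one fiber, then it is a closed immersion.

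The second is a special case of \cite[Theorems 1.4 and 1.6]{AHHR}. Let $\cY$ be a quasi-separated algebraic stack with affine stabilizers, and $\cG_y$ the residual gerbe of a point. Let $f_0:[U_0/S]\to\cG_y$ be syntomic (resp.\ smooth, resp.\ \'etale), with $U_0$ affine and $S$ diagonalizable of finite type. Then $f_0$ is the restriction to $\cG_y$ of a syntomic (resp.\ smooth, resp.\ \'etale) morphism $[U/S']\to\cY$ with $U$ affine. Here $S'$ is a group scheme extending $S$ over the good moduli space of the source. It is an extension of a finite \'etale group of invertible order by a group of multiplicative type.

Suppose that a diagonalizable group acts on an affine scheme and fixes a closed point. Every invariant open neighborhood of that point contains one defined by inverting an invariant function. To \emph{shrink} means to pass to such a neighborhood.

\begin{lemma}\label{charts}
Let $\cY$ be an algebraic stack of finite type with affine diagonal over a noetherian local ring $R$. Let $y$ be a point of the closed fiber with residual gerbe $BH$, where $H$ is a group scheme over a finite extension $\kappa$ of the residue field. Let $S$ be a diagonalizable group with an embedding $S_\kappa\subset H$.
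\begin{enumerate}[\upshape (i)]
\item There are an affine scheme $U$ with an $S$-action and an affine syntomic morphism $[U/S]\to\cY$ whose restriction to $BH$ is $BS_\kappa\to BH$. If $S_\kappa=H$, it can be taken \'etale.
\item If $R=k$ and $S$ is a torus, there are an affine scheme $U$ with an $S$-action, a fixed point $u$, and an affine smooth morphism $[U/S]\to\cY$ which maps $u$ to $y$ and induces the given embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the quoted theorem to $U_0=\Spec\kappa$, and call its point $u$. For (ii), embed $H$ in $\mathrm{GL}_n$. By Sumihiro's theorem, the base point $u$ of the smooth variety $\mathrm{GL}_n/H$ has an $S$-invariant affine open neighborhood $U_0$. The morphism $[U_0/S]\to BH$ is smooth, since its fiber is open in $S\backslash\mathrm{GL}_n$. Apply the quoted theorem to it.

Commutativity of an extension such as $S'$ is an open condition on the base, by rigidity. So $S'$ is of multiplicative type near the image of $u$. It becomes isomorphic to $S$ on an \'etale neighborhood with the same residue field, and we may assume $S'=S$.

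The relative inertia of $[U/S]\to\cY$ pulls back to a closed subgroup of $S\times U$ whose fiber at $u$ is trivial. The locus where the fiber is trivial is constructible. It is also stable under generization, because subgroups of $S$ over a field are constant. After shrinking, the morphism is therefore representable. For an affine scheme $Z$ over $\cY$, the group $S$ now acts freely on the affine scheme $Z\times_\cY U$. The quotient is affine, so the morphism is affine.
\end{proof}

\begin{lemma}\label{normalchart}
Let $\cW$ be a normal algebraic stack of finite type over $k$ with affine diagonal and a dense open substack $\cW^\circ\cong\Spec k$. Let $H$ be the stabilizer of $w\in\cW(k)$, and $S\subset H$ a torus. There are a normal affine $S$-variety $V$ of dimension $\dim H$, a fixed point $v$, and an affine morphism $[V/S]\to\cW$ with the following properties.
\begin{enumerate}[\upshape (i)]
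\item The only point over $w$ is $v$, and the map on stabilizers is $S\subset H$.
\item The preimage $V^\circ$ of $\cW^\circ$ is nonempty and affine, and $S$ acts freely on it.
\item Every component of $V\setminus V^\circ$ is a divisor through $v$ and dominates a divisor of $\cW$.
\item If $\dim S=\dim H$, then $[V/S]\to\cW$ is an open immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a connected $U$ as in Lemma \ref{charts}(i). The fiber of $U\to\cW$ over $w$ is $H$, so this syntomic morphism has relative dimension $\dim H$. As $\dim\cW=0$, the scheme $U$ has pure dimension $\dim H$. Let $V$ be the normalization of an irreducible component through the fixed point. Since $S$ is smooth and connected, it acts on $V$ and fixes the finitely many points over $w$. Choose one of them, $v$. Shrink so that (i) holds and all components of $V\setminus V^\circ$ contain $v$.

The fibers of $V\to\cW$ have dimension at most $\dim H$. So the preimage of a closed substack of codimension $c$ has codimension at least $c$. In particular $V^\circ\ne\emptyset$. It is affine because $\cW$ has affine diagonal, and hence its complement has pure codimension one. This gives (iii). The action on $V^\circ$ is free because $[V^\circ/S]\to\Spec k$ is representable.

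If $\dim S=\dim H$, then $V^\circ$ is a single free orbit. The morphism $[V/S]\to\cW$ is then affine, quasi-finite and an isomorphism over $\cW^\circ$. Since $\cW$ is normal, Zariski's main theorem gives (iv).
\end{proof}

Reductivity is used only through the next lemma.

\begin{lemma}\label{codimone}
Let $\cY$ be a normal algebraic stack of finite type over $k$ with affine diagonal. Let $\cY^\circ\cong BG$ be a dense open substack, where $G=\Gm^c$ and $c\in\{0,1\}$. Assume that the points of codimension one have reductive stabilizers.
\begin{enumerate}[\upshape (i)]
\item If $c=0$ and $\eta$ is a point of codimension one, then $\cY^\circ\cup\{\eta\}$ is an open substack isomorphic to $\Theta$.
\item If $c=1$, the tautological isomorphism $\Gm\times\cY^\circ\to I_{\cY^\circ}$ extends to a closed immersion of groups $\Gm\times\cY\to I_\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a point of codimension one, with closure $\cD$. Near $\eta$, both $\cY$ and $\cD$ are smooth and $\cY\setminus\cY^\circ=\cD$; for the moment we work in such a neighborhood. Represent $\eta$ by a point $y$ over an algebraically closed field $\Omega$. Let $H$ be its stabilizer and $\chi:H\to\Gm$ the character on the normal line of $\cD$. Since $BH\to\cD_\Omega$ is an immersion and $\dim\cD=-c-1$, we have $\dim H\ge c+1$. The group $H'=(\ker\chi)^0_\red$ is normal in $H^0_\red$. So it is reductive, and $\dim H'\ge\dim H-1\ge c$.

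Let $S$ be a maximal torus of $H'$. Take a smooth chart $[U/S]\to\cY_\Omega$ at $y$ as in Lemma \ref{charts}(ii), with fixed point $u$. The component $C$ of the fixed locus $U^S$ through $u$ is smooth, with tangent space $(T_uU)^S$. As $S$ acts trivially on the normal line, $C$ is transverse to the preimage of $\cD$. Hence the preimage $C^\circ$ of $\cY^\circ$ is dense in $C$. The representable morphism $C\times BS\to\cY_\Omega$ gives an injective homomorphism
\begin{equation}\label{phi}
S\times C\longrightarrow I_\cY\times_\cY C .
\end{equation}
Over the connected scheme $C^\circ$, it is given by a constant embedding $S\subset G_\Omega$.

(i) Here $S$ is trivial, so the connected reductive group $H'$ is trivial. Thus $\dim H=1$ and $H^0_\red\cong\Gm$. By dimension, $BH$ is open in $\cD_\Omega$. It therefore contains a point coming from $\cD(k)$, and we may take $\Omega=k$. Apply Lemma \ref{normalchart} to the torus $H^0_\red$. The normal affine curve $V$ has a free orbit and a fixed point, so it is $\IA^1$ with weight $\pm1$. Part (iv) of that lemma gives the assertion.

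(ii) Here $H'$ is reductive of positive dimension, so $S\ne1$ and $S=G_\Omega$. Thus \eqref{phi} extends the tautological homomorphism over $C$.

Let $Z\to\cY$ be a smooth morphism from an irreducible affine scheme, and let $Z^\circ$ be the preimage of $\cY^\circ$. The group $I_Z=I_\cY\times_\cY Z$ is affine, and the tautological homomorphism is a ring map $\cO(I_Z)\to\cO(Z^\circ)[t^{\pm1}]$. Let $g\in\cO(Z^\circ)$ be a coefficient of an element of its image. Let $z\in Z\setminus Z^\circ$ have codimension one. It lies over a point $\eta$ of codimension one, for which we have constructed $C$ and $u$.

The scheme $Z'=Z\times_\cY C$ is smooth over $C$ and has a point $z'$ over both $z$ and $u$. By \eqref{phi}, the pullback of $g$ is regular at $z'$. If $g$ had a pole at $z$, then $1/g$ would lie in the maximal ideal at $z$, hence in that at $z'$, which is impossible. Since $Z$ is normal, $g\in\cO(Z)$. So the homomorphism extends over $Z$. The extension is unique, hence is a homomorphism and descends to $\cY$. It is a closed immersion by rigidity.
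\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
Replacing $\cW$ by an open substack, we may assume that $w$ is closed. Let $H$ be its stabilizer and $S$ a maximal torus of $H$, with character group $\Lambda$. Take $(V,v)$ as in Lemma \ref{normalchart}. Denote by $f:V\to\cW$ the induced morphism, and by $V_1,\dots,V_r$ the components of $V\setminus V^\circ$.

\medskip

\noindent Step 1. Let $\cD\subset\cW$ be an irreducible divisor. By Lemma \ref{codimone}(i), its generic point and $\cW^\circ$ form an open substack $\cW_\cD\cong\Theta$. So the normalization $\widetilde\cD$ has a dense open substack $B\Gm$.

The morphism $\widetilde\cD\to\cW$ is finite. It maps points of codimension one to points of codimension two, and it preserves the reduced identity components of stabilizers. Lemma \ref{codimone}(ii) therefore gives a central closed subgroup
\begin{equation}\label{central}
\Gm\times\widetilde\cD\subset I_{\widetilde\cD}.
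\end{equation}
This group acts functorially on the quasi-coherent sheaves on $\widetilde\cD$. It acts trivially on the structure sheaf, and hence on every sheaf of ideals.

\medskip

\noindent Step 2. We show that each $V_j$ is fixed pointwise by a nontrivial cocharacter $\lambda_j$ of $S$.

Let $\cD$ be the divisor dominated by $V_j$, and $\widetilde V_j$ the normalization of $V_j$. Since $\widetilde\cD\to\cD$ is finite and an isomorphism over the open point, we get a morphism $[\widetilde V_j/S]\to\widetilde\cD$. Choose $\tilde v\in\widetilde V_j$ over $v$, and let $\tilde w$ be its image. The point $\tilde v$ is fixed by $S$, so $S\subset\Aut(\tilde w)\subset H$. By \eqref{central}, the group $\Aut(\tilde w)$ has a central subgroup $\Gm$. This subgroup lies in $S$, by maximality. Let $\lambda_j$ be its inclusion.

Let $\mathcal J$ be the ideal of the closed point $\tilde w$, and let $J\subset\cO(\widetilde V_j)$ be the graded ideal that it generates. The zero set of $J$ lies over $v$, so it is finite. The fiber $J/\mfm_{\tilde v}J$ is an $S$-equivariant quotient of the fiber of $\mathcal J$ at $\tilde w$. So $\lambda_j$ acts trivially on it, by Step 1. Lifting a basis to homogeneous elements, we find $\lambda_j$-invariant functions $g_1,\dots,g_s$ which generate $J$ at $\tilde v$.

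The point $\tilde v$ is isolated in its fiber under $(g_1,\dots,g_s):\widetilde V_j\to\IA^s$. This morphism is thus generically finite, and it is constant on the orbits of $\lambda_j$. Hence $\lambda_j$ acts trivially on $\widetilde V_j$, and so on $V_j$.

\medskip

\noindent Step 3. We show that, after shrinking, $V=Q\times X_P$, where $S$ acts trivially on $Q$ and $P$ is a toric monoid with $P^\gp=\Lambda$.

The rings $A=\cO(V)$ and $A^\circ=\cO(V^\circ)$ are graded by $\Lambda$. Choose a homogeneous $x_j\in A$ vanishing to order one along $V_j$, and put $n_j=\langle\lambda_j,\deg x_j\rangle$. Let $g\in A^\circ$ be homogeneous and nonzero, of order $d$ along $V_j$. Then $g/x_j^d$ restricts to a nonzero rational function on $V_j$. By Step 2 it has weight zero for $\lambda_j$, that is,
\[
\langle\lambda_j,\deg g\rangle=n_j\ord_{V_j}(g).
\]
As $\lambda_j$ acts nontrivially on $V^\circ$, we have $n_j\neq0$. So the order of $g$ along $V_j$ depends only on its degree. Since $V$ is normal,
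\[
A=\bigoplus_{p\in P}A^\circ_p,\qquad P=\{p\in\Lambda\mid\langle\lambda_j,p\rangle/n_j\ge0\ \text{for all }j\}.
\]

The torus $S$ acts freely on the affine variety $V^\circ$, so $V^\circ\to Q=\Spec A_0$ is an $S$-torsor. After shrinking, this torsor is trivial. Then $A^\circ=A_0[\Lambda]$ and $A=A_0[P]$. These rings have the same fraction field, so $P^\gp=\Lambda$. The monoid $P$ has no nonzero units, because $V$ has a fixed point.

\medskip

\noindent Step 4. We show that $Q$ is a point.

Let $O_\rho$ run through the orbits of codimension one in $X_P$, and put $X_\rho=S\cup O_\rho$. The divisor $Q\times O_\rho$ dominates a divisor $\cD$ of $\cW$. The open set $f^{-1}(\cW_\cD)$ is $S$-invariant, so it contains $Q'\times X_\rho$ for a dense open $Q'\subset Q$. We may take the same $Q'$ for all $\rho$. The morphism $Q'\times X_\rho\to\cW_\cD\cong\Theta$ is given by an effective Cartier divisor supported on $Q'\times O_\rho$. This divisor is a multiple of $Q'\times O_\rho$, so the morphism factors through the projection to $X_\rho$.

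Fix $q'\in Q'(k)$, and define $f':V\to\cW$ by $f'(q,x)=f(q',x)$. The scheme $\Isom(f,f')$ is affine over $V$, and its projection to $V$ is an isomorphism over $V^\circ$. By the last paragraph, its section over $V^\circ$ extends over each $Q'\times X_\rho$. The section is thus defined outside a closed set of codimension at least two. As $V$ is normal, it extends to $V$, and $f\cong f'$.

Hence $f$ is constant on the fixed locus $Q\times\{0\}$, which contains $v$. But $v$ is the only point over $w$, so $Q$ is a point. Therefore $V=X_P$ and $\dim H=\dim V=\dim S$. Lemma \ref{normalchart}(iv) completes the proof.
\end{proof}

\section{Classification of toric stacks}

We now recover the combinatorial datum of a toric stack $\cX$ from the quotient $\cG=[\cX/T]$. This quotient contains $BK$ as an open substack, which gives it a base point. It inherits a central homomorphism $K\times\cG\to I_\cG$. It has affine diagonal when $\cX$ does, because $\cX$ is the fiber of $\cG\to BT$.

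\begin{proposition}\label{stabilizers}
Let $\cX$ satisfy the conditions of Theorem \ref{main}{\upshape (b)}. Then $\cG$ is normal and has finitely many points. The stabilizer $H$ of each point is diagonalizable and contains $K$, and $H/K$ is a torus.
\end{proposition}

\begin{proof}
By rigidity, $K\times\cG\to I_\cG$ is a closed immersion. Let $\cG\to\cW$ be the rigidification along $K$ \cite[Theorem A.1]{AOV}. It is a gerbe, and the isomorphism schemes of $\cW$ are locally the quotients of those of $\cG$ by a free action of $K$. So $\cW$ has affine diagonal. The morphisms $\cX\to\cG\to\cW$ are smooth and surjective. Hence $\cG$ and $\cW$ are normal, and $\cW$ has a dense open substack $\Spec k$.

A point of $\cW$ of codimension at most two is the image of a point $x$ of $\cX$ of the same codimension. There is an exact sequence
\[
1\to\Aut_\cX(x)\to\Aut_\cG(x)\to T.
\]
The unipotent radical of $\Aut_\cG(x)^0_\red$ maps trivially to $T$. It is thus a normal subgroup of $\Aut_\cX(x)^0_\red$, and so it is trivial. Hence $\Aut_\cG(x)$ and its quotient $\Aut_\cW(x)$ are reductive.

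By Theorem \ref{purity}, the stack $\cW$ is covered by finitely many open substacks $\Theta_P$. So it has finitely many points, and its stabilizers are tori. Each $H$ is therefore a central extension of a torus $S$ by $K$. The commutator defines a homomorphism from $S$ to the \'etale group $\underline{\Hom}(S,K)$, which must be trivial. So $H$ is commutative, and hence diagonalizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
The conditions in (b) are necessary by (a). Uniqueness follows from Lemma \ref{pointed}. Indeed, $\Si$ is the set of points of $[\cC_\bD/T]_k$ ordered by specialization, $\cG(E_\si,P_\si)_k$ is the smallest open neighborhood of $\si$, and $a_\si$ is given by the pointed morphism to $BT=\cG(M,0)$.

The last assertion of (c) follows from the first, by removing from $B'$ the image of the complement of the open immersion. For the first assertion we use density, normality and reductivity only on the fiber over $b$. By noetherian approximation \cite[Appendix B]{Ry} and passage to the limit over \'etale neighborhoods, we may assume that $B=\Spec R$, where $R$ is a strictly henselian noetherian local ring with closed point $b$. This case also contains the sufficiency in (b). Let $k$ now denote the residue field of $R$.

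Let $\Si$ be the set of points of $\cG_k$, with $\tau\le\si$ if $\si$ is in the closure of $\tau$. As $k$ is separably closed, $\cG_{\bar k}\to\cG_k$ is a homeomorphism. So $\Si$ is finite by Proposition \ref{stabilizers}.

\medskip

\noindent Step 1. For $\si\in\Si$ we construct a pointed affine \'etale morphism $g:\cG(E,P)_R\to\cG$ which maps the closed point to $\si$.

The residual gerbe of $\si$ is a gerbe over a finite extension $\kappa$ of $k$. It is neutral, because it is smooth over the separably closed field $\kappa$. By Proposition \ref{stabilizers} it is $BD(E)_\kappa$, where $K=D(E/\Lambda)$ for a torsion-free subgroup $\Lambda\subset E$. Lemma \ref{charts}(i) gives an affine \'etale morphism
\[
g:[\Spec A/D(E)]\to\cG
\]
which is an isomorphism over this gerbe. The $E$-graded algebra $A$ is flat and of finite type over $R$. Let $\mfm\subset A$ be the ideal of the fixed point $u$ over $\si$.

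The central group $K$ acts trivially on the sheaves of ideals on $\cG$. So it acts trivially on the conormal space of the residual gerbe, which is $\mfm/\mfm^2$. The homogeneous elements of $A$ with degree outside $\Lambda$ therefore lie in every power of $\mfm$, and vanish in $A_\mfm$. After shrinking, $A$ is graded by $\Lambda$.

Put $S=D(\Lambda)$ and $\bar U=\Spec(A\otimes_R\bar k)$. The stack $[\bar U/D(E)]$ is \'etale over $\cG_{\bar k}$ and is a $K$-gerbe over $[\bar U/S]$. Hence $\bar U$ is normal of pure dimension $\dim S$. At a point of $\bar U$ over $BK$, the stabilizer in $D(E)$ contains $K$ and embeds in $K$, so it equals $K$. Thus $S$ acts freely on a dense open subset of $\bar U$. Each component of $\bar U$ is therefore an affine toric variety with torus $S$.

In particular $A_0\otimes_R\bar k$ is a product of copies of $\bar k$. The algebra $A_0$ is flat and of finite type over $R$, so it is \'etale at the image of $u$. As $R$ is strictly henselian, we may shrink so that $A_0=R$. Then $A\otimes_R\bar k\cong\bar k[P]$ for a toric monoid $P$ with $P^\gp=\Lambda$. Each $A_e$ is a finite flat $R$-module. It is thus free of rank one for $e\in P$, and zero otherwise.

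Since $g$ is \'etale, the base point $\Spec R\to\cG$ lifts to $[\Spec A/D(E)]$. A lift consists of a $D(E)$-torsor $\Spec\bigoplus_eN_e$ over $R$ and a graded homomorphism $A\to\bigoplus_eN_e$. Replacing $A$ by $\bigoplus_eA_e\otimes N_e^{-1}$ does not change the quotient stack. So we may assume that the lift comes from a homomorphism $\varepsilon:A\to R$. The reduction of $\varepsilon$ lies in the open orbit, so $\varepsilon$ maps $A_p$ isomorphically onto $R$ for each $p\in P$. The elements $u_p\in A_p$ with $\varepsilon(u_p)=1$ satisfy $u_pu_{p'}=u_{p+p'}$. Hence $A=R[P]$, and $g$ is pointed.

\medskip

\noindent Step 2. The morphism $g$ is an open immersion.

Outside the dense open substack $\cG(E/\Lambda,0)_R=BK$, the stabilizers of $\cG(E,P)_R$ have dimension greater than $\dim K$. As $g$ is representable and pointed, this gives $g^{-1}(BK)=BK$. The induced pointed morphism $BK\to BK$ comes from an injective endomorphism of $K$, so it is an isomorphism.

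The diagonal of $g$ is an open and closed immersion. Its complement is \'etale over $\cG(E,P)_R$, with image disjoint from the dense open substack $BK$. So the complement is empty, and $g$ is an \'etale monomorphism.

\medskip

\noindent Step 3. We assemble the datum $\bD$.

Denote the open substack just constructed by $\cG_\si=\cG(E_\si,P_\si)_R$. For the generic point $0$ we take $BK$ with its given presentation. The only closed point of $\cG_\si$ is $\si$, so $\cG_\si$ is the smallest open substack containing $\si$. The points $\tau\le\si$ correspond to the faces of $P_\si$, and $\cG_\tau\subset\cG_\si$ is the open substack attached to the face. By Lemmas \ref{face} and \ref{pointed}, these inclusions are given by transitive homomorphisms $\pi_{\si\tau}$ of the required form.

For any $\si$ and $\tau$, the immersion $\cG_\tau\to\cG$ is affine. So $\cG_\si\cap\cG_\tau$ corresponds to an invariant affine open subset $O\subset\Spec R[P_\si]$ containing the torus. The closed fiber of $O$ is the open set attached to a single face. This gives the infimum $\si\wedge\tau$.

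Over each irreducible component of $\Spec R$, the complement of the affine open set $O$ has pure codimension one. It is therefore a union of toric boundary divisors over that component. The closed fiber determines which divisors occur. So $O$ is the open set attached to the same face over all of $\Spec R$, that is, $\cG_\si\cap\cG_\tau=\cG_{\si\wedge\tau}$.

The $T$-torsor $\cX\to\cG$ is trivialized over $BK$, so it defines a pointed morphism $\cG\to BT$. By Lemma \ref{pointed}, this is given on the $\cG_\si$ by compatible homomorphisms $a_\si:M\to E_\si$ with $a_0=0$. Hence $a_\si(M)\subset\ker\pi_{\si0}=P_\si^\gp$, and we have a datum $\bD$.

The preimage of $\cG_\si$ in $\cX$ is $\cC(E_\si,P_\si,a_\si)_R$. These identifications glue, because pointed morphisms have no automorphisms. We obtain a $T$-equivariant open immersion $\cC_\bD\times\Spec R\to\cX$. It is the identity on $\cT$, and its image contains the closed fiber. The two homomorphisms from $K$ to the inertia agree on the schematically dense substack $\cT$. They agree everywhere, since the inertia is separated.
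\end{proof}

\section{Smooth and separated toric stacks}

In this Section $k$ is again algebraically closed. For smooth stacks the open cover in Definition \ref{coll} can be eliminated.

\begin{corollary}\label{smooth}
Let $\cX$ be a smooth toric stack over $k$, with affine diagonal and reductive stabilizers in codimension at most two. Write $K=\mu_{r_1}\times\dots\times\mu_{r_n}\times\Gm^s$. There are a simplicial complex $\Si$ on a finite set $\Si(1)$, elements $a_\rho\in N$ and integers $b_{i\rho}$ such that a morphism $Y\to\cX$ is equivalent to the following data:
\begin{enumerate}[\upshape (i)]
\item line bundles $L_\rho$ with sections $u_\rho$, for $\rho\in\Si(1)$, such that $\{\rho\mid u_\rho(y)=0\}\in\Si$ for every $y\in Y$;
\item isomorphisms $c_m:\bigotimes_\rho L_\rho^{\otimes\langle m,a_\rho\rangle}\to\cO_Y$, $m\in M$, with $c_m\otimes c_{m'}=c_{m+m'}$;
\item line bundles $M_1,\dots,M_{n+s}$ and, for $i\le n$, isomorphisms $\bigotimes_\rho L_\rho^{\otimes b_{i\rho}}\otimes M_i^{\otimes r_i}\to\cO_Y$.
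\end{enumerate}
\end{corollary}

\begin{proof}
We have $\cX\cong\cC_\bD$ over $k$, and smoothness implies that each $P_\si$ is free. Let $\Si(1)$ be the set of minimal nonzero elements of $\Si$, and $\si(1)$ the set of those below $\si$. Then $P_\si=\IN^{\si(1)}$, with basis $e_\rho$. Since $\Si$ has infima, $\si\mapsto\si(1)$ identifies it with a simplicial complex.

By the five lemma, $E_\si$ is the fiber product over $E_0$ of the $E_\rho$, $\rho\in\si(1)$. Lift the standard generators $f_1,\dots,f_{n+s}$ of $E_0$ to each $E_\rho$. This gives compatible lifts to all $E_\si$. They satisfy
\[
r_if_i+\sum_\rho b_{i\rho}e_\rho=0\qquad(i\le n),
\]
with integers $b_{i\rho}$ independent of $\si$. Likewise $a_\si(m)=\sum_\rho\langle m,a_\rho\rangle e_\rho$ for some $a_\rho\in N$.

Let $E$ be generated by the $f_i$ and all the $e_\rho$, $\rho\in\Si(1)$, subject to the displayed relations. Put $P=\IN^{\Si(1)}$, and define $a$ by the same formula as $a_\si$. Then $(E_\si,P_\si)$ is the quotient of $(E,P)$ by the face generated by the $e_\rho$ with $\rho\notin\si(1)$. By Lemma \ref{face}, $\cC_\bD$ is the open substack of $\cC(E,P,a)$ defined by the condition in (i). The displayed relations are independent, so a $D(E)$-torsor amounts to line bundles $L_\rho$, $M_i$ with the isomorphisms in (iii).
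\end{proof}

\begin{corollary}\label{separated}
Let $\cX$ be a normal toric stack over $k$ with finite diagonal. Then $\cX\cong\cC_\bD$ over $k$ for some $\bD$. In particular, $\cX$ is tame.

Conversely, $\cC_\bD$ has finite diagonal over $k$ if and only if the groups $E_\si/a_\si(M)$ are finite and the images of the cones $\Hom(P_\si,\IQ_{\ge0})$ in $N_\IQ$ form a fan with poset $\Si$. The coarse moduli space is then the toric variety of this fan. The stack is Deligne-Mumford exactly when the orders of these groups are invertible in $k$.
\end{corollary}

\begin{proof}
Finite group schemes are reductive, so Theorem \ref{main}(b) applies. Diagonalizable groups are linearly reductive, so $\cX$ is tame in the sense of \cite{AOV}.

The image of $D(E_\si)\to T$ is a subtorus; let $T'$ be a complement. The kernel is $H_\si=D(E_\si/a_\si(M))$, and $\cC_\si\cong[X_{P_\si}/H_\si]\times T'$. So $H_\si$ occurs as a stabilizer, and it contains all the stabilizers of $\cC_\si$. Suppose that all $H_\si$ are finite. The coarse moduli space of $\cC_\si$ is then $\Spec k[a_\si^{-1}(P_\si)]$, the affine toric variety of the image cone. These varieties glue along faces to the coarse moduli space $X$ of $\cC_\bD$, and $\cC_\bD\to X$ is proper and surjective. So $\cC_\bD$ is separated if and only if $X$ is, that is, if and only if the cones form a fan with poset $\Si$. Finally, an affine diagonal is proper if and only if it is finite.
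\end{proof}

\begin{remark}
Take $k=\IC$, $s=0$ and a simplicial fan $\Si$ with nonzero $a_\rho\in\rho$. The data of Corollary \ref{smooth} are then the collections of \cite{Pe}, and Corollary \ref{separated} gives the first assertion of \cite[Theorem 2.6]{Pe}. If the $a_\rho$ span $N_\IQ$, then $D(E)\to T$ is surjective. So $\cC_\bD$ is the quotient of an open subset of $\IA^{\Si(1)}$ by $D(E/a(M))$. This is the presentation of \cite{BCS}, which is the second assertion.
\end{remark}

\begin{remark}
Let $K$ be finite. Then $a_\si$ and the extension $0\to P_\si^\gp\to E_\si\to E_0\to0$ amount to a homomorphism $\Hom(P_\si^\gp,\IZ)\to N\oplus\Ext^1(E_0,\IZ)$. In the separated case, the images of these homomorphisms are the lattice data of a KM fan \cite{GM} in a group with torsion. Corollary \ref{separated} thus classifies the normal separated toric Deligne-Mumford stacks with generic stabilizer by such fans.
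\end{remark}

Parts (b) and (c) of Theorem \ref{main} give at once the following.

\begin{corollary}
Let $\cX$ be a proper toric stack over a connected scheme $B$, with finite diagonal and normal geometric fibers. There is a single datum $\bD$ such that $\cX$ is isomorphic to $\cC_\bD\times B$ \'etale locally on $B$.
\end{corollary}

\section{Sharpness of the hypotheses}

The conditions of Theorem \ref{main}(b) are necessary. The following examples show that they are not automatic, and that several natural weakenings fail.

\begin{example}
Let $\Ga$ act on $\IP^1\times\IP^1$ by $(x,y)\mapsto(x+t,y+t)$, and let $\cX$ be the quotient stack. The scaling action of $\Gm$ normalizes $\Ga$, so $\Gm$ acts on $\cX$. The function $x-y$ identifies a dense open substack equivariantly with $\Gm$. So $\cX$ is a smooth toric stack with affine diagonal. All its stabilizers are trivial except at the point $(\infty,\infty)$, which has codimension two and stabilizer $\Ga$. Hence $\cX$ is not a stack of collections. Codimension two cannot be replaced by codimension one, even for smooth stacks over $\IC$.
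\end{example}

\begin{example}
In characteristic $p$, let $\alpha_p$ act on $Z=\Spec k[x,y]/(y^p)$ by $(x,y)\mapsto(x,y+tx)$. The scaling action of $\Gm$ commutes with this action. In $\cX=[Z/\alpha_p]$, the open substack $x\ne0$ is $\Gm$. As $x$ is not a zero divisor, $\cX$ is a reduced toric stack with finite diagonal. The stabilizer of the origin is $\alpha_p$. So the tameness in Corollary \ref{separated} depends on normality.
\end{example}

\begin{example}
Let $\alpha_p$ act on $\IA^2$ by the same formula. The stack $[\IA^2/\alpha_p]$ is smooth and has finite diagonal, but is not tame. The torus $\Gm^2$ acts on it with the dense open orbit $\Spec k[x^{\pm1},y^{\pm p}]$, on which $1\times\mu_p$ acts trivially. So Definition \ref{toric} cannot be weakened to the existence of a dense torus orbit.
\end{example}

\begin{example}
The affine plane with a doubled origin is a smooth toric stack with trivial stabilizers, and its diagonal is not affine. We do not classify such toric stacks here.

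Next let $R$ be a discrete valuation ring, and remove the origin of the closed fiber from $\IA^1_R$. The resulting toric stack has fibers $\IA^1$ and $\Gm$. So the open immersion in Theorem \ref{main}(c) cannot always be made an isomorphism.
\end{example}

\section{Relations with logarithmic geometry}

The description of $\Theta_P$ by line bundles and sections in Definition \ref{chart} is not new. It is the description of logarithmic structures with a chart given in \cite{Ol} and \cite{BV}. When $M=E_0=0$, the stack $\cC_\bD$ is glued from the stacks $\Theta_{P_\si}$, and is an Artin fan in the sense of \cite{AW}.

In this language, Theorem \ref{purity} recognizes Artin fans without any given logarithmic structure. A normal stack of finite type over $k$, with affine diagonal and a dense open substack $\Spec k$, is an Artin fan as soon as its stabilizers in codimension at most two are reductive.

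\end{document}
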